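\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Fundamental $n$-quandles of links are subquandle separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhanwani, Saraf and Singh proved that fundamental $n$-quandles of oriented links in the 3-sphere are residually finite, and asked which links have subquandle separable fundamental quandles and fundamental $n$-quandles. We prove that all links do, even though many link groups are not subgroup separable. The result holds for links and tangles in any compact 3-manifold, with an arbitrary finite or infinite order prescribed on each component. Along the way, we prove that the product of a finitely generated separable subgroup and a finitely generated abelian subgroup is separable in the fundamental group of any compact 3-manifold with empty or toroidal boundary. We also exhibit a finitely presented residually finite quandle that is not subquandle separable.
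\end{abstract}

\maketitle

\section{Introduction}
A subgroup is separable when membership in it can be tested in finite quotients. The notion goes back to Mal'cev \cite{Mal}, who applied it to the generalised word problem, and topologists use it to lift immersed objects to embedded ones in finite covers. Fundamental groups of compact 3-manifolds are residually finite \cite{Hem, AFW}, but their finitely generated subgroups need not be separable \cite{BKS}. In fact, the group of a non-split link in $\mathbb{S}^3$ is subgroup separable precisely when the exterior is hyperbolic or Seifert fibred; the necessity of this condition is due to Niblo and Wise \cite{NW} and Sun \cite{Sun1}. Thus, the property fails for every satellite knot, including every composite knot.

Joyce \cite{Joy} and Matveev \cite{Mat} attached to an oriented link $L$ its fundamental quandle $Q(L)$. For each $n\ge2$, it has a canonical quotient $Q_n(L)$, the fundamental $n$-quandle, and Hoste and Shanahan \cite{HS} determined when this quotient is finite. Bardakov, Singh and Singh \cite{BSS1,BSS2} showed that $Q(L)$ is always residually finite. Dhanwani, Saraf and Singh \cite[Theorem 3.12]{DSS} showed the same for $Q_n(L)$. For recent work on finite quotients of link quandles and profinite rigidity, see \cite{Dar}.

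Residual finiteness says that one-element subquandles are separable. A quandle is subquandle separable if all its finitely generated subquandles are. In \cite[Problem 3.14]{DSS}, it is asked for which links $Q(L)$ and $Q_n(L)$ have this stronger property, and a close relation with subgroup separability of link groups is anticipated.

We prove that $Q(L)$ and $Q_n(L)$ are subquandle separable for every oriented link $L$ and every $n\ge2$ (Corollary \ref{sphere}). More generally, $\mathbb{S}^3$ may be replaced by any compact 3-manifold, $L$ may contain arcs, and each component may carry its own order in $\{1,2,\ldots,\infty\}$. Moreover, every finite quotient of a finitely generated subquandle is detected in a finite quotient of the whole quandle (Theorem \ref{main}). Subquandle separability is not a formal consequence of residual finiteness: we give the finitely presented example requested in \cite[Remark 5.11]{DSS} (Proposition \ref{example}).

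A finitely generated subquandle corresponds to finitely many double cosets $PgJ$, where $P$ is peripheral and $J$ is generated by meridians. For hyperbolic and Seifert fibred manifolds, such double cosets are known to be separable \cite{Nib,FW,MM}, so the difficulty lies in the non-geometric case. There, Sun \cite{Sun2}, extending work of Rubinstein and Wang \cite{RW} and Liu \cite{Liu}, proved that the only obstruction to separability of a finitely generated subgroup is its spirality, a holonomy around loops in a graph. Our starting point is that this graph is a forest when the subgroup is generated by meridians. We then prove that $HA$ is separable whenever $H$ is finitely generated and separable and $A$ is finitely generated and abelian (Theorem \ref{groups}). The case $H=1$ is the abelian subgroup separability of Hamilton \cite{Ham} and \cite[Theorem 3.9]{DSS}, on which the residual finiteness of $Q_n(L)$ was based. For other double coset theorems in 3-manifold groups, see \cite{HWZ,PW}.

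The strategy of gluing covers of the geometric pieces into a semi-cover is taken from \cite{Liu,Sun2}. We need more control over the resulting cover than separability of $H$ provides, so we carry out the construction in full, in a linear algebraic form.

\section{Preliminaries}
We collect the definitions and the known results that we use, and reduce subquandle separability to a question on double cosets. We write $H\le_f G$ for a subgroup of finite index. Standard facts on trees and on 3-manifolds can be found in \cite{Ser} and \cite{AFW}.

\subsection{Separable subsets of groups}
A subset of a group $G$ is {\it separable} if it is closed in the profinite topology. Separability is preserved by translations, inversion and finite unions. A separable subset of $G$ is separable in any subgroup containing it, and a separable subset of $G'\le_f G$ is separable in $G$. If $H'\le_f H$ and $A'\le_f A$, then $HA$ is a finite union of two-sided translates of $H'A'$. Hence, in proving that $HA$ is separable in $G$, we may pass to finite index subgroups of $H$, $A$ and $G$. We do so freely.

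\begin{lemma}\label{character}
Let $H$ be a separable subgroup of $G$ and $a\in G$. Let $C$ be a subgroup all of whose finite index subgroups are separable in $G$, such that $H\cap C\le_f H$ and $a^k\in C$ for some $k\ge1$. If a homomorphism $\chi:C\to\ZZ$ vanishes on $H\cap C$ but not on $a^k$, then $H\langle a\rangle$ is separable in $G$.
\end{lemma}

\begin{proof}
Passing to finite index subgroups and rescaling $\chi$, we may assume that $H\le C$, $a\in C$ and $\chi(a)=1$. Let $g$ lie in the closure of $H\langle a\rangle$. Then $g\in C$, and after multiplying on the right by a power of $a$ we have $\chi(g)=0$. Let $N$ be a normal subgroup of $G$ of finite index $d$. Since $\chi^{-1}(d\ZZ)$ is separable and has finite index in $C$, there is a finite index normal subgroup $N'\le N$ of $G$ with $N'\cap C\le\chi^{-1}(d\ZZ)$. Write $g=xha^i$ with $x\in N'$ and $h\in H$. Then $x\in C$, so $d$ divides $\chi(x)=-i$. Thus, $a^i\in N$ and $g\in NH$. As $N$ was arbitrary, $g\in H$.
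\end{proof}

\subsection{Coset quandles}
A {\it quandle} is a set $X$ with an operation $*$ such that, for each $y\in X$, the map $x\mapsto x*y$ is an automorphism of $(X,*)$ fixing $y$. Its inverse is written $x\mapsto x*^{-1}y$, and subquandles are closed under both operations. A subset $Y\subseteq X$ is {\it separable} if each $z\in X\setminus Y$ satisfies $\rho(z)\notin\rho(Y)$ for some homomorphism $\rho$ from $X$ to a finite quandle.

Let $G$ be a group, and let $P_1,\ldots,P_m$ be abelian subgroups with chosen elements $x_i\in P_i$. The group $G$ acts on the right on the disjoint union of the sets $G/P_i$ of right cosets. Setting
$$\epsilon(P_ig)=g^{-1}x_ig\quad\text{and}\quad x*y=x\cdot\epsilon(y)$$
makes this union a quandle $X=\sqcup_i(G/P_i,x_i)$. For a normal subgroup $N$ of $G$, the set $X/N$ of $N$-orbits is a quotient quandle, namely the one defined by the images of the $P_i$ and $x_i$ in $G/N$.

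\begin{prop}\label{criterion}
Let $Y$ be the subquandle of $X=\sqcup_i(G/P_i,x_i)$ generated by $y_1,\ldots,y_k$, and let $J=\langle\epsilon(y_1),\ldots,\epsilon(y_k)\rangle$. Suppose that $HA$ is separable in $G$ for every $H\le_f J$ and every conjugate $A$ of any $P_i$. Then the following assertions hold:
\begin{enumerate}
\item $Y$ is separable in $X$.
\item Every homomorphism $f$ from $Y$ to a finite quandle factors through $\rho|_Y$ for some homomorphism $\rho$ from $X$ to a finite quandle.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\bigcup_j y_j\cdot J$ lies in $Y$, and it is a subquandle because $\epsilon$ maps it into $J$. Hence, it equals $Y$. Let $H\le_f J$, so that $Y$ is a finite union of $H$-orbits. Each double coset $P_igH$ is separable, being a translate of the inverse of $H(g^{-1}P_ig)$. So, if $g'\notin P_igH$, then $g'\notin P_igHN$ for some finite index normal subgroup $N$. It follows that any finitely many distinct $H$-orbits in $X$ have pairwise disjoint images in some finite quandle $X/N$.

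Taking $H=J$ gives (1). For (2), note that $J$ permutes the finitely many non-empty fibres of $f$, since its generators act by $y\mapsto y*y_j$. Let $H$ be the kernel of this action. Then $f$ is constant on each $H$-orbit in $Y$, and it suffices to separate these orbits.
\end{proof}

\subsection{Fundamental quandles of labelled tangles}
Let $M$ be a compact connected 3-manifold. By a {\it tangle} in $M$, we mean a smooth properly embedded compact 1-manifold $L$ with an orientation of its normal bundle. Oriented links in $\mathbb{S}^3$ are examples. Let $K_1,\ldots,K_m$ be the components of $L$ and $\pi=\pi_1(M\setminus L)$. Let $P_i\le\pi$ be the image of the fundamental group of the torus or annulus around $K_i$, and $\mu_i\in P_i$ the positive meridian. The {\it fundamental quandle} is $Q(M,L)=\sqcup_i(\pi/P_i,\mu_i)$; see \cite{Joy,Mat,FR}.

Given labels $\nn=(n_1,\ldots,n_m)$ in $\{1,2,\ldots,\infty\}$, let $Q_\nn(M,L)$ be the quotient of $Q(M,L)$ by the relations $x*^{n_i}y=x$ for all $x$, all $y\in\pi/P_i$ and all finite $n_i$. Here, $*^n$ means operating $n$ times. For $M=\mathbb{S}^3$, constant labels give $Q(L)$ and $Q_n(L)$, and finite labels give the $N$-quandles of Mellor and Smith \cite{MS}.

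Let $N$ be the normal closure in $\pi$ of the elements $\mu_i^{n_i}$ with $n_i$ finite, and put $G_\nn=\pi/N$. The relations above identify any two points of an $N$-orbit, and they hold in $Q(M,L)/N$. Keeping the notation $P_i,\mu_i$ for the images in $G_\nn$, we obtain
\begin{equation}\label{cosets}
Q_\nn(M,L)\cong\sqcup_i(G_\nn/P_i,\mu_i).
\end{equation}

\subsection{Subgroups of 3-manifold groups}
A {\it cusped group} is the fundamental group of a non-compact orientable complete hyperbolic surface or 3-manifold of finite volume. Its maximal parabolic subgroups are abelian and self-normalising, and distinct ones intersect trivially. Its geometrically finite subgroups are the relatively quasiconvex ones \cite{Hru}, and each has finitely many conjugacy classes of maximal parabolic subgroups. For a surface, all finitely generated subgroups are geometrically finite. We use the following theorems.

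\begin{enumerate}
\item[(T1)] The product of two finitely generated subgroups is separable in a finitely generated free group, and in the fundamental group of a compact Seifert fibred manifold \cite{Nib}, a torus bundle \cite{LW}, or a finite volume hyperbolic 3-manifold. The last case builds on \cite{Ago2,Wis}; see \cite{FW,MM}.
\item[(T2)] A finitely generated subgroup $B$ of a cusped 3-manifold group $R$ is geometrically finite or a {\it virtual fibre} \cite{Ago1,CG,Can}. The latter means that there are $R'\le_f R$ and an epimorphism $\theta:R'\to\ZZ$ whose kernel is a finitely generated free group with $\ker\theta\le_f B$.
\item[(T3)] A geometrically finite subgroup of a cusped group is a retract of a finite index subgroup \cite{Hal,CDW,Wis}.
\item[(T4)] Let $B$ be geometrically finite and $E$ maximal parabolic in a cusped group. There is a finite subset of $E\setminus B$ such that, for every subgroup $E'$ avoiding it with $B\cap E\le E'\le E$, the group $\langle B,E'\rangle$ is geometrically finite and naturally isomorphic to $B*_{B\cap E}E'$. Each of its parabolic subgroups is conjugate in it into $B$ or $E'$ \cite[Theorem 1.1]{MP}.
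\item[(T5)] Let $\cX$ be a compact orientable irreducible 3-manifold with empty or toroidal boundary and non-trivial JSJ decomposition. A {\it finite semi-cover} \cite{PW} is a local embedding $\cZ\to\cX$ of a compact connected 3-manifold, each boundary component of which covers a JSJ torus or a boundary torus. Such a map lifts to an embedding in a finite cover of $\cX$, and it embeds $\pi_1(\cZ)$ as a separable subgroup of $\pi_1(\cX)$ \cite[Lemma 6.2]{Liu}; see also \cite[Section 2.2]{Sun2}.
\end{enumerate}
Finite covers of $\cZ$ are again finite semi-covers, so all finite index subgroups of $\pi_1(\cZ)$ are separable in $\pi_1(\cX)$.

\section{Separability and actions on trees}
In this section, $G=\pi_1(\cX)$, where $\cX$ is a connected finite graph of spaces of one of two types.
\begin{enumerate}
\item[(F)] The vertex spaces are connected complexes with residually finite fundamental groups, and they are joined by arcs.
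\item[(J)] $\cX$ is a 3-manifold as in (T5) with its JSJ decomposition. Each piece is either hyperbolic or a product $\Sigma\times\mathbb{S}^1$, where $\Sigma$ is an orientable surface of negative Euler characteristic.
\end{enumerate}
Let $T$ be the Bass--Serre tree. For a subgroup $H$, we write $H_v$ and $H_e$ for its vertex and edge stabilisers.

In type (J), a Seifert vertex group is $G_v=R_v\times\langle f_v\rangle$, where $R_v$ is a cusped surface group and $f_v$ is the fibre. The groups of distinct edges at $v$ meet in $\langle f_v\rangle$ if $v$ is Seifert, and trivially if $v$ is hyperbolic. The fibres at adjacent Seifert vertices are independent in $G_e\cong\ZZ^2$. Thus, in both types, no non-trivial element fixes a segment of length three. Consequently, a finitely generated abelian subgroup either fixes a vertex or is generated by one element that translates along an axis.

Let $H$ be finitely generated. An {\it $H$-subtree} is a non-empty $H$-invariant subtree $S$ with $H\backslash S$ finite. Any finite set of vertices and edges lies in an $H$-subtree. Since the groups $H_e$ are finitely generated, so are the groups $H_v$.

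\begin{definition}
A finitely generated subgroup $H$ is {\it $T$-separable} if, for each $H$-subtree $S$, each vertex $v\in S$ and each $W\le_f G_v$ containing $H_v$, there is $U\le_f G$ containing $H$ such that $U_v\le W$ and $H\backslash S\to U\backslash T$ is injective.
\end{definition}

\begin{lemma}\label{assembly}
Let $S$ be an $H$-subtree. For each vertex $v\in S$, let $H_v\le U^v\le_f G_v$, and suppose that
\begin{enumerate}
\item $U^{hv}=hU^vh^{-1}$ for all $h\in H$;
\item $U^v\cap G_e=U^w\cap G_e$ for each edge $e=vw$ of $S$;
\item edges of $S$ at $v$ that lie in one $U^v$-orbit lie in one $H_v$-orbit.
\end{enumerate}
Then there is $U\le_f G$ containing $H$ such that $U_v=U^v$ for all $v\in S$ and $H\backslash S\to U\backslash T$ is injective.

In type (J), the group $H^+$ generated by $H$ and the $U^v$ is the fundamental group of the graph of groups obtained from that of $H$ over $H\backslash S$ by enlarging $H_v$ to $U^v$ and $H_e$ to $U^v\cap G_e$. All its finite index subgroups are separable in $G$.
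\end{lemma}

\begin{proof}
Let $\widetilde\cX_v$ be the vertex space over $v$ in the universal cover $\widetilde\cX$, and $\widetilde\cX_S$ the part of $\widetilde\cX$ over $S$. Take one finite cover $U^v\backslash\widetilde\cX_v$ for each vertex of $H\backslash S$, and join these covers along the edges of $H\backslash S$. By (1) and (2), the two sides of each gluing match. By (3), no attaching torus or point is used twice. We obtain a connected space $\cZ\to\cX$ with underlying graph $H\backslash S$, together with an $H$-invariant map $\widetilde\cX_S\to\cZ$ over $\cX$.

In type (J), $\cZ$ is a finite semi-cover. So, by (T5), it embeds in a connected finite cover $\cX'$, and the assertions on $H^+$ follow from (T5) and van Kampen's theorem. In type (F), add copies of vertex spaces of $\cX$ to $\cZ$ until the total degree is the same over all of them. Then join the unused attaching points by lifts of the arcs, and let $\cX'$ be the component containing $\cZ$.

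The map $\widetilde\cX_S\to\cX'$ extends uniquely to a covering map $\widetilde\cX\to\cX'$ over $\cX$. Its deck group $U$ contains $H$. The remaining assertions hold because $\cZ$ is embedded in $\cX'$.
\end{proof}

\begin{prop}\label{tree}
Let $H$ be $T$-separable. Then the following assertions hold:
\begin{enumerate}
\item If $A\le G_v$ and $H_vA$ is separable in $G_v$, then $HA$ is separable in $G$.
\item Let $a\in G$ translate along an axis $\alpha$, and suppose that some $H$-subtree does not contain $\alpha$. If $H$ is separable and $\langle a\rangle$ is $T$-separable, then $H\langle a\rangle$ is separable in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g\notin HA$. It suffices to find $U\le_f G$ containing $H$ with $g\notin UA$. If $gv\notin Hv$, apply the definition to an $H$-subtree containing $v$ and $gv$. This gives $gv\notin Uv$, as required. Otherwise, after multiplying on the left by an element of $H$, we have $g\in G_v\setminus H_vA$. Choose $W\le_f G_v$ containing $H_v$ with $g\notin WA$, and then $U$ with $U_v\le W$. Since $UA\cap G_v=U_vA$, we get $g\notin UA$.

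(2) Let $S$ be an $H$-subtree and $e$ an edge of $\alpha$ outside $S$. Applying the definition to a larger $H$-subtree, we find $U\le_f G$ containing $H$ such that no edge of $Ue$ lies in $S$. Similarly, there is $V\le_f G$ containing $a$ such that $\langle a\rangle\backslash\alpha\to V\backslash T$ is injective. Put $C=U\cap V$. Orient $e$ in the direction of translation of $a$, and orient the edges of $Ce$ equivariantly.

For $g\in C$, let $\chi(g)$ be the signed number of edges of $Ce$ in the segment $[x,gx]$. This does not depend on the vertex $x$, and it defines a homomorphism $C\to\ZZ$. Taking $x\in S$ shows that $\chi(H\cap C)=0$. Every edge of $Ce$ on $\alpha$ is a translate of $e$ by a power of $a$, and so points in the positive direction. Taking for $x$ the initial vertex of $e$, we see that $\chi(a^k)>0$ whenever $k\ge1$ and $a^k\in C$. Now apply Lemma \ref{character}.
\end{proof}

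\begin{prop}\label{free}
Suppose that $\cX$ is of type (F) and $H\le G$ is finitely generated. If $H_vB$ is separable in $G_v$ for every vertex $v$ and every finitely generated abelian $B\le G_v$, then $HA$ is separable in $G$ for every finitely generated abelian $A\le G$.
\end{prop}

\begin{proof}
First, $H$ is $T$-separable. Indeed, given $S$ and $v\in S$, let $e_1,\ldots,e_r$ represent the $H_v$-orbits of edges of $S$ at $v$. For $i\ne j$, at most one element of $G_v$ sends $e_i$ to $e_j$, and it is not in $H_v$. Since $H_v$ is separable in $G_v$, there is $U^v\le_f G_v$ containing $H_v$ and avoiding these elements. We may take it inside any prescribed $W$. Make this choice for one vertex in each $H$-orbit, extend by conjugation, and apply Lemma \ref{assembly}.

Proposition \ref{tree}(1) now handles the case where $A$ fixes a vertex. In particular, $H$ is separable. Otherwise, $A=\langle a\rangle$, where $a$ has an axis $\alpha$. The first paragraph also applies to $\langle a\rangle$, because the vertex groups are residually finite. By Proposition \ref{tree}(2), we may assume that $\alpha$ lies in an $H$-subtree. Then $a^ie=ha^je$ for an edge $e$ of $\alpha$, some $i\ne j$ and some $h\in H$. Edge stabilisers are trivial, so $a^{i-j}\in H$, and $HA$ is a finite union of cosets of $H$.
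\end{proof}

\section{Double coset separability in 3-manifold groups}
Until Theorem \ref{groups}, we assume that $G$ is of type (J) and that $H\le G$ is finitely generated.

\subsection{Aspiral subgroups}
We recall why every automorphism $\gamma$ of $G$ acts on $T$. If $v$ is Seifert, each element of $\gamma(G_v)$ lies in a copy of $\ZZ^2$ and so fixes a vertex. Hence, the finitely generated group $\gamma(G_v)$ fixes a vertex. The same holds if $v$ is hyperbolic, since a non-trivial splitting of $G_v$ over abelian groups would give an essential sphere, disc, annulus or torus in the piece \cite[Proposition 2.3.1]{CS}. Vertex groups are non-abelian, so each fixes only one vertex. Applying this also to $\gamma^{-1}$, we see that $\gamma$ permutes the vertex groups. It preserves adjacency, because two vertices are adjacent exactly when their groups meet in a copy of $\ZZ^2$.

For each edge $e$, put $Z_e=(G_e/H_e)\otimes\QQ$. We identify linear maps on $Z_e$ with homomorphisms from $G_e$ to $\QQ$-vector spaces that vanish on $H_e$. Call a vertex $v$ {\it horizontal} in the following two cases. In each, we define a line $\Lambda_v$ with an embedding in $Z_e$ for every edge $e$ at $v$.
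\begin{itemize}
\item The vertex $v$ is Seifert and $H_v\cap\langle f_v\rangle=1$. We put $\Lambda_v=\langle f_v\rangle\otimes\QQ$.
\item The vertex $v$ is hyperbolic and $H_v$ is a virtual fibre, with $\theta:G'_v\to\ZZ$ as in (T2). We put $\Lambda_v=(G'_v/\ker\theta)\otimes\QQ$. Since $\ker\theta$ is free, $\theta$ is non-zero on $G_e\cap G_v'$, and so it induces an isomorphism $Z_e\cong\Lambda_v$.
\end{itemize}
Two choices of $\theta$ have commensurable kernels and hence are proportional on their common domain. So, these identifications are canonical.

Let $\Phi\subseteq T$ consist of the horizontal vertices and those edges $e=vw$ between them for which $\Lambda_v=\Lambda_w$ in $Z_e$. For such an edge, $H_e\cong\ZZ$ and $Z_e=\Lambda_v$. Indeed, if $H_e$ were trivial, then both ends would be Seifert, and their fibres are independent.

Each component $\Psi$ of $\Phi$ is a tree, so its lines are identified with a single line $\Lambda_\Psi$. The stabiliser $H_\Psi$ acts on this line by conjugation, through a character $\sigma_\Psi:H_\Psi\to\QQ^\times$.

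\begin{definition}
The subgroup $H$ is {\it aspiral} if every $\sigma_\Psi$ takes values in $\{\pm1\}$.
\end{definition}

This is a version of the notion introduced in \cite{Liu,Sun2}. The objects $Z_e$, $\Lambda_v$ and $\Phi$ are preserved by automorphisms of $G$ that preserve $H$. They do not change when $H$ is replaced by a finite index subgroup, and therefore neither does aspirality. For $v\in\Psi$, each $h\in H_v$ has $\sigma_\Psi(h)=\pm1$, because $h$ centralises $f_v$ or has a power in $G'_v$.

\begin{definition}
An element of a group is {\it flat} if it has finite order or lies in a subgroup isomorphic to $\ZZ^2$.
\end{definition}

\begin{prop}\label{flat}
Let $G$ be a finite index normal subgroup of $\Gamma$, and let $J\le\Gamma$ be generated by finitely many flat elements of $\Gamma$. Then $H=J\cap G$ is aspiral.
\end{prop}

\begin{proof}
Conjugation extends the action of $G$ on $T$ to $\Gamma$. Subdivide $T$ to remove inversions. A flat element has a non-zero power that fixes a vertex, and hence it fixes a vertex. Since $J$ is generated by such elements, $J\backslash T$ is a tree.

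As $J$ normalises $H$, it permutes the components $\Psi$ of $\Phi$, and $\sigma_\Psi$ extends to $J_\Psi$. The connected graph $J_\Psi\backslash\Psi$ embeds in $J\backslash T$ and so is a tree. Thus, $J_\Psi$ is generated by elements fixing points of $\Psi$. Each of these has a non-zero power in $H_v$ for some original vertex $v$ of $\Psi$. Its image in $\QQ^\times$ is therefore a root of unity, that is, $\pm1$.
\end{proof}

The next statement is one direction of Sun's theorem \cite[Theorem 1.3]{Sun2}. We prove it directly for the definition above. It is needed only for case (a) of Theorem \ref{groups}.

\begin{prop}\label{converse}
If $H$ is separable in $G$, then it is aspiral.
\end{prop}

\begin{proof}
Let $h\in H_\Psi$, and write $q=\sigma_\Psi(h)=r/s$ in lowest terms. We may assume that $h$ translates along an axis $\beta\subseteq\Psi$. Choose an edge $e$ of $\beta$, a generator $c$ of $H_e$, and $x\in G_e$ with non-zero class in $Z_e$.

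Suppose that $y\in G_{e'}$ and $z\in G_{e''}$ have the same class in $\Lambda_\Psi$, where $e',e''$ are edges of $\Psi$ at a vertex $v$. Then $Hy^j=Hz^j$ for all multiples $j$ of some positive integer. Indeed, in the Seifert case, both cosets contain the same power of $f_v$, and in the hyperbolic case $y^jz^{-j}\in\ker\theta$. The elements $x^r$ and $hx^sh^{-1}$ have the same class. Applying this observation along the path from $e$ to $he$, and replacing $x$ by a power, we obtain
$$Hx^{rj}h=Hx^{sj}\quad\text{for all }j\in\ZZ.$$

Let $H\le U\le_f G$ and $d=[\langle x\rangle:U\cap\langle x\rangle]$. Then $d$ divides $rj$ if and only if it divides $sj$, so $d$ is prime to $rs$. Reading exponents of $x$ modulo $d$, we get
\begin{equation}\label{spiral}
Uxh^n=Ux^{q^{-n}}\quad\text{for all }n\in\ZZ.
\end{equation}
Since $c\in U$ commutes with $x$, it follows that $xh^nch^{-n}x^{-1}$ lies in every such $U$, and hence in $H$. Fix an $H$-subtree $S$. This non-trivial element of $H$ fixes the edge $xh^ne$ and the shortest path from it to $S$, which must then have length at most two. Thus, the line $x\beta$ stays at bounded distance from $S$, and so lies in $S$.

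Infinitely many of the edges $xh^ne$ with $n>0$ therefore lie in one $H$-orbit. As $\langle c,x\rangle\le_f G_e$, there are distinct $n,n'>0$ and integers $k,l$ with
$$Hxh^n=Hxh^{n'}c^lx^k=Hxh^{n'}x^k.$$
By \eqref{spiral}, we have $q^{-n}\equiv q^{-n'}+k\pmod d$ for every $U$. The numbers $d$ are unbounded, since $H$ is separable and $H\cap\langle x\rangle=1$. Hence, $q^{-n}-q^{-n'}=k$, which forces $r=\pm1$. The same argument for $h^{-1}$ gives $s=\pm1$.
\end{proof}

\subsection{Homomorphisms on vertex groups}
We next extend homomorphisms from edge groups to finite index subgroups of a vertex group.

\begin{lemma}\label{cusped}
Let $B$ be a finitely generated subgroup of a cusped group $R$. Let $E_1,\ldots,E_r$ be maximal parabolic subgroups, no two of which are conjugate under $B$. Then the following assertions hold:
\begin{enumerate}
\item There is $V_0\le_f R$ containing $B$ under which no two $E_i$ are conjugate.
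\item Suppose that $B$ is geometrically finite, and let $\psi_i:E_i\to\QQ^2$ be homomorphisms vanishing on $B\cap E_i$. Then there are $V\le_f R$ containing $B$ and a homomorphism $\phi:V\to\QQ^2$ that vanishes on $B$ and equals $\psi_i$ on each $V\cap E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i\ne j$, the set of elements that conjugate $E_i$ to a $B$-conjugate of $E_j$ is empty or a double coset $BgE_i$ not containing $1$. By (T1), some finite index normal subgroup $N$ misses all these sets. Take $V_0=BN$.

(2) Enlarge the list, with $\psi_i=0$ on the new members, so that every non-trivial parabolic subgroup of $B$ is conjugate under $B$ into some $E_i$. Choose $V_0$ for the enlarged list. We construct geometrically finite subgroups $B=B_0\le B_1\le\cdots\le B_r\le V_0$ of the form
$$B_i=B_{i-1}*_{B\cap E_i}E'_i,\qquad B\cap E_i\le E'_i\le_f E_i,$$
such that every non-trivial parabolic subgroup of $B_i$ is conjugate in $B_i$ into some $E'_j$ with $j\le i$ or some $B\cap E_j$ with $j>i$.

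Suppose that $B_{i-1}$ has been constructed. If $B_{i-1}\cap E_i$ is non-trivial, some $g\in B_{i-1}$ conjugates it into one of the groups just listed, say with index $j$. Then $g$ conjugates $E_i$ to $E_j$. By the choice of $V_0$, we have $j=i$ and so $g\in E_i$. Since $E_i$ is abelian, we conclude that $B_{i-1}\cap E_i=B\cap E_i$. All subgroups of $E_i$ are separable in $E_i$, so we can choose $E_i'\le_f E_i\cap V_0$ containing $B\cap E_i$ and avoiding the finite set that (T4) assigns to $B_{i-1}$ and $E_i$. Then (T4) completes the inductive step.

The amalgam $B_r$ has a homomorphism to $\QQ^2$ that is zero on $B$ and equals $\psi_i$ on $E'_i$. Compose it with a retraction $V\to B_r$ given by (T3). The result agrees with $\psi_i$ on $E_i'$, and hence on $V\cap E_i$, because $\QQ^2$ is torsion-free.
\end{proof}

\begin{lemma}\label{local}
Let $e_1,\ldots,e_r$ be edges at $v$ in distinct $H_v$-orbits. Let $\iota_i:Z_{e_i}\to\QQ^2$ be linear maps, which agree on $\Lambda_v$ if $v$ is horizontal. If $v$ is hyperbolic and horizontal, assume that $\theta$ can be chosen with $H_v=\ker\theta$. Then there are $V\le_f G_v$ containing $H_v$ and a homomorphism $\phi:V\to\QQ^2$ such that the $e_i$ lie in distinct $V$-orbits, $\phi(H_v)=0$, and $\phi=\iota_i$ on each $V\cap G_{e_i}$.
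\end{lemma}

\begin{proof}
Suppose that $v$ is hyperbolic. If $H_v$ is geometrically finite, Lemma \ref{cusped}(2) gives $\phi$. If $H_v=\ker\theta$, take $V=G_v'$ and let $\phi$ be $\theta$ times the appropriate vector. In both cases, Lemma \ref{cusped}(1) lets us shrink $V$ so that the orbits are distinct.

Suppose that $v$ is Seifert, and let $B$ be the projection of $H_v$ to $R_v$. We have $G_{e_i}=E_i\times\langle f_v\rangle$, where the $E_i$ are maximal parabolic subgroups of $R_v$, no two conjugate under $B$. The projection of $H_{e_i}$ is $B\cap E_i$. If $\iota_i(f_v)=0$ for all $i$, we apply both parts of Lemma \ref{cusped} in $R_v$ and pull back to $G_v$. This covers the case where $v$ is not horizontal.

If $v$ is horizontal, then $H_v=\{bf_v^{\tau(b)}\mid b\in B\}$ for a homomorphism $\tau:B\to\ZZ$. By (T3), $\tau$ extends to some $R'\le_f R_v$. Let $u$ be the common value of the $\iota_i(f_v)$, and define $\phi_0$ on $R'\times\langle f_v\rangle$ by $\phi_0(xf_v^k)=(k-\tau(x))u$. It vanishes on $H_v$, so it induces a linear map on each $Z_{e_i}$. Subtracting these maps from the $\iota_i$ reduces us to the previous case.
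\end{proof}

\subsection{Separability of double cosets}
Aspirality allows us to choose these homomorphisms compatibly.

\begin{prop}\label{construction}
Let $H$ be aspiral. After replacing $H$ by a suitable finite index subgroup, the following assertions hold:
\begin{enumerate}
\item $H$ is $T$-separable.
\item For each $H$-subtree $S$, there are a subgroup $H^+\ge H$, all of whose finite index subgroups are separable in $G$, and a homomorphism $\phi:H^+\to\ZZ^2$ vanishing on $H$, such that $H^+\cap G_e\le_f G_e$ and $\ker\phi\cap G_e=H_e$ for every edge $e$ of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1: the finite index subgroup.} If $v$ is hyperbolic and horizontal, then $H_v$ is non-abelian and fixes no edge, so $v$ lies in every $H$-subtree. Hence, there are finitely many $H$-orbits of such vertices. By (T5), the groups $G'_v$ are separable in $G$. So, there is a finite index normal subgroup $N$ of $G$ with $N\cap G_v\le G'_v$ for one vertex $v$ in each orbit. Then $H_v\cap N$ is the kernel of $\theta$ on $N\cap G_v$. After replacing $H$ by $H\cap N$, the assumption on $\theta$ in Lemma \ref{local} holds at every vertex.

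Next, let $H'$ be the kernel of the natural map $H\to \mathrm{H}_1(H\backslash T;\ZZ/2)$. It has finite index in $H$ and the same vertex stabilisers. We claim that:
\begin{enumerate}
\item[(i)] each $\sigma_\Psi$ is trivial on $H'_\Psi$;
\item[(ii)] distinct components of $\Phi$ joined by an edge of $T$ lie in distinct $H'$-orbits.
\end{enumerate}
The character $\sigma_\Psi$ has values $\pm1$ and is now trivial on vertex stabilisers. So, it factors through $\mathrm{H}_1(H_\Psi\backslash\Psi;\ZZ/2)$. This group injects into $\mathrm{H}_1(H\backslash T;\ZZ/2)$, since $H_\Psi\backslash\Psi$ is a subgraph of $H\backslash T$. This proves (i). For (ii), let $e=vw$ be the joining edge, and suppose that $h\in H$ sends the component of $v$ to that of $w$. The segment $[v,hv]$ consists of $e$ and a path in $\Phi$. Its image in $H\backslash T$ is a loop crossing the image of $e$ exactly once, so $h\notin H'$. We now replace $H$ by $H'$.

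{\it Step 2: maps on the edges.} By (i), we can choose an $H$-invariant family of linear injections $\Lambda_\Psi\to\QQ^2$. There are countably many components, so we can arrange that components in distinct orbits have distinct image lines. For an edge $e$, these injections prescribe a map on at most two lines of $Z_e$, one for each horizontal end. If the two lines coincide, then $e\in\Phi$ and the prescriptions agree. If they differ, then so do their images, by (ii). In every case, the prescription extends to a linear injection $\iota_e:Z_e\to\QQ^2$. Since $H_e$ acts trivially on $Z_e$, we can choose these so that $\iota_{he}(hxh^{-1})=\iota_e(x)$ for all $h\in H$ and $x\in G_e$.

{\it Step 3: maps on the vertices.} Fix an $H$-subtree $S$, a vertex $v_0\in S$, and $W\le_f G_{v_0}$ containing $H_{v_0}$. Let $v$ run over representatives of the $H$-orbits of vertices of $S$, including $v_0$. Apply Lemma \ref{local} to representatives $e$ of the $H_v$-orbits of edges of $S$ at $v$, obtaining $\phi_v:V^v\to\QQ^2$. The kernel of $\iota_e$ on $G_e$ contains $H_e$ with finite index, and $H_v$ is separable in $G_v$ by (T1). So, we may shrink these groups, keeping $H_v\le V^v\le_f G_v$, until $V^{v_0}\le W$ and $V^v\cap\ker\iota_e=H_e$.

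Transport $V^v$ and $\phi_v$ to all vertices of $S$ by conjugation in $H$. This is well defined, because $H_v\le V^v$ and $\QQ^2$ is abelian. For every edge $e$ of $S$ and each of its ends $v$, we now have
$$\phi_v=\iota_e\ \text{ on }V^v\cap G_e\qquad\text{and}\qquad V^v\cap\ker\iota_e=H_e.$$

{\it Step 4: gluing.} For an edge $e=vw$ of $S$, the group $D_e=V^v\cap V^w$ satisfies $H_e\le D_e\le_f G_e$. Hence, $\iota_e(D_e)$ is a lattice in the subspace $\iota_e(Z_e)$. As there are finitely many orbits of edges in $S$, some $n\ge1$ satisfies
$$n\ZZ^2\cap\iota_e(Z_e)\subseteq\iota_e(D_e)\quad\text{for all edges $e$ of $S$}.$$
Put $U^v=\phi_v^{-1}(n\ZZ^2)$. This has finite index in $V^v$, since $V^v$ is finitely generated and $\QQ^2/n\ZZ^2$ is a torsion abelian group. If $x\in U^v\cap G_e$, then $\iota_e(x)=\iota_e(y)$ for some $y\in D_e$. So, $xy^{-1}\in V^v\cap\ker\iota_e=H_e$, whence $x\in D_e$ and then $x\in U^w$. By symmetry, $U^v\cap G_e=U^w\cap G_e$. Thus, Lemma \ref{assembly} applies and proves (1).

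The maps $\phi_v|_{U^v}$ agree on the edge groups of the graph of groups for $H^+$. Its stable letters are those of $H$. Sending them to zero, we obtain $\phi:H^+\to\ZZ^2$ vanishing on $H$. Since $H^+\le U$, we have $H^+\cap G_e=U^v\cap G_e$, and $\phi=\iota_e$ on this group. This proves (2).
\end{proof}

\begin{prop}\label{aspiral}
If $H$ is aspiral, then $HA$ is separable in $G$ for every finitely generated abelian subgroup $A$.
\end{prop}

\begin{proof}
We may assume that $H$ satisfies the conclusions of Proposition \ref{construction}. If $A$ fixes a vertex, the result follows from (T1) and Proposition \ref{tree}(1). In particular, $H$ is separable.

Otherwise, $A=\langle a\rangle$, where $a$ has an axis $\alpha$. The group $A$ acts freely on $T$, so its own graph $\Phi$ has no edges and $A$ is aspiral. By Proposition \ref{construction}, we may replace $a$ by a power so that $A$ is $T$-separable. By Proposition \ref{tree}(2), it remains to treat the case where $\alpha$ lies in an $H$-subtree $S$. Take $H^+$ and $\phi$ for this subtree.

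Since $H\backslash S$ is finite, some edge $e$ of $\alpha$ satisfies $a^ie\in He$ for infinitely many $i$. For these, write $a^i=h_iz_i$ with $h_i\in H$ and $z_i\in G_e$. As $H^+\cap G_e\le_f G_e$, there are $i>j$ with $z=z_iz_j^{-1}\in H^+$. Then
$$a^{i-j}=h_izh_j^{-1}\in H^+\quad\text{and}\quad\phi(a^{i-j})=\phi(z).$$
If $\phi(z)=0$, then $z\in H_e$, so $a^{i-j}\in H$ and $HA$ is a finite union of cosets of $H$. If $\phi(z)\ne0$, we apply Lemma \ref{character} to $C=H^+$ and a coordinate of $\phi$.
\end{proof}

We now remove the assumptions on the manifold.

\begin{theorem}\label{groups}
Let $\Gamma$ have a finite index subgroup isomorphic to $\pi_1(M)$, where $M$ is a compact connected 3-manifold with empty or toroidal boundary. Let $H\le\Gamma$ be finitely generated, and suppose that
\begin{enumerate}
\item[(a)] $H$ is separable in $\Gamma$, or
\item[(b)] $H\le_f J$, where $J$ is generated by finitely many flat elements of $\Gamma$.
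\end{enumerate}
Then $HA$ is separable in $\Gamma$ for every finitely generated abelian subgroup $A$.
\end{theorem}

\begin{proof}
We may assume that $M$ is orientable. Suppose first that it is irreducible. By geometrisation, some finite cover of $M$ is Seifert fibred, hyperbolic, a torus bundle, or of type (J); see \cite{Hem,AFW}. These properties pass to further finite covers, so we may take the group $G$ of this cover to be normal in $\Gamma$. In the first three cases, (T1) applies. In type (J), the subgroup $H\cap G$ is aspiral by Proposition \ref{converse} or Proposition \ref{flat}, and Proposition \ref{aspiral} applies.

In general, $\Gamma$ is finitely presented. By Dunwoody's accessibility theorem \cite{Dun}, it acts without inversions on a tree with finite quotient, finite edge stabilisers, and finitely generated vertex stabilisers that are finite or one-ended. We use twice the fact that a one-ended group fixes a unique vertex of any tree on which it acts with finite edge stabilisers.

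The prime decomposition expresses $\pi_1(M)$ as a free product of finite groups, infinite cyclic groups, and one-ended groups of irreducible manifolds with empty or toroidal boundary. If $\Gamma_v$ is one-ended, then $\Gamma_v\cap\pi_1(M)$ lies in a conjugate of a one-ended factor. That conjugate fixes a vertex, which must be $v$. So, it equals $\Gamma_v\cap\pi_1(M)$. By the first paragraph, the theorem therefore holds for every $\Gamma_v$.

In case (b), we claim that each $J_v$ is generated by finitely many flat elements of $\Gamma_v$. Every flat element of $\Gamma$ fixes a vertex. If it has infinite order, this vertex is unique and is fixed by any $\ZZ^2$ containing the element. Thus, an element of $\Gamma_v$ that is flat in $\Gamma$ is flat in $\Gamma_v$. Let $N$ be the normal subgroup of $J_v$ generated by the flat elements of $\Gamma$ lying in $J_v$. It contains the stabilisers in $J$ of all edges at $v$. So, in the graph of groups decomposition of $J$, the map $J_v\to J_v/N$ extends to $J$ by killing the other vertex groups and the stable letters. Each flat generator of $J$ is conjugate into a vertex group and is therefore killed. Hence, $N=J_v$. Since $J$ is finitely generated and edge stabilisers are finite, $J_v$ is finitely generated, and the claim follows.

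As $\Gamma$ is residually finite \cite{Hem,AFW}, it has a finite index normal subgroup $G$ that meets all edge stabilisers trivially. Then $G$ is of type (F). Each $H\cap G_v$ is finitely generated and satisfies (a) or (b) in $\Gamma_v$. Thus, $H\cap G$ satisfies the hypothesis of Proposition \ref{free}, and the theorem follows.
\end{proof}

\section{Subquandle separability of fundamental $n$-quandles of links}
It remains to place the groups $G_\nn$ in the setting of Theorem \ref{groups}.

\begin{prop}\label{embedding}
Let $L$ be a tangle in a compact connected 3-manifold $M$, with any labels $\nn$. Then $G_\nn$ embeds in a group $\Gamma$ as in Theorem \ref{groups}, in which every meridian $\mu_i$ is flat.
\end{prop}

\begin{proof}
If $\partial M$ is non-empty, double the labelled pair $(M,L)$ along it. The folding map retracts the group of the double onto $G_\nn$. So, we may assume that $M$ is closed and $L$ is a link.

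Add a small meridian circle with label $\infty$ around each component $K_i$. By van Kampen's theorem, the group of the new labelled link is
$$\Gamma=\langle G_\nn,t_1,\ldots,t_m\mid t_i\mu_i=\mu_it_i\text{ for all }i\rangle.$$
It retracts onto $G_\nn$, and $\langle\mu_i,t_i\rangle\cong\langle\mu_i\rangle\times\ZZ$. Hence, $G_\nn$ embeds and each $\mu_i$ is flat.

Replace each label by the order of the corresponding meridian in $\Gamma$, which does not change $\Gamma$. Remove open tubular neighbourhoods of the components labelled $\infty$, and give each component with finite label $n$ the cone angle $2\pi/n$. We obtain a compact 3-orbifold with toroidal boundary and fundamental group $\Gamma$. Its local groups inject into $\Gamma$, so its universal cover is a manifold and it contains no bad 2-suborbifold. By the orbifold theorem \cite[Corollary 1.3]{BLP}, a compact 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold. This cover gives the required finite index subgroup.
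\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{main}
Let $L$ be a tangle in a compact connected 3-manifold $M$, and let $\nn$ be any labelling of its components by elements of $\{1,2,\ldots,\infty\}$. Then the following assertions hold:
\begin{enumerate}
\item $Q_\nn(M,L)$ is subquandle separable.
\item If $Y$ is a finitely generated subquandle, then every homomorphism from $Y$ to a finite quandle factors through the image of $Y$ in some finite quotient of $Q_\nn(M,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the description \eqref{cosets}. Let $Y$ be generated by $y_1,\ldots,y_k$, and put $J=\langle\epsilon(y_1),\ldots,\epsilon(y_k)\rangle$. Each $\epsilon(y_j)$ is conjugate to a meridian, and so is flat in the group $\Gamma$ of Proposition \ref{embedding}. Let $H\le_f J$, and let $A$ be a conjugate of some $P_i$ in $G_\nn$. Then $A$ is finitely generated and abelian. By Theorem \ref{groups}(b), $HA$ is separable in $\Gamma$, and hence in $G_\nn$. Both assertions now follow from Proposition \ref{criterion}.
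\end{proof}

Assertion (2) says that the profinite completion of $Y$ embeds in that of $Q_\nn(M,L)$. Taking $M=\mathbb{S}^3$ and constant labels in (1), we obtain a complete answer to \cite[Problem 3.14]{DSS}.

\begin{corollary}\label{sphere}
For every oriented link $L$ in $\mathbb{S}^3$ and every $n\ge2$, the quandles $Q(L)$ and $Q_n(L)$ are subquandle separable.
\end{corollary}

These quandles are finitely presented, and for such quandles subquandle separability solves the generalised word problem \cite[Proposition 3.5]{DSS}.

\begin{corollary}
For every oriented link $L$ in $\mathbb{S}^3$ and every $n\ge2$, membership in finitely generated subquandles of $Q(L)$ and $Q_n(L)$ is decidable.
\end{corollary}

\section{Subquandle separability of general quandles}
We finish with an example built from Mihailova's fibre product construction \cite{Mih}. Let $F_2$ be free on $a,b$, let $G=F_2\times F_2$, and put $r=b^{-1}a^2ba^{-3}$. Consider the generators
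\begin{gather*}
x_0=(1,1),\quad x_1=(a,a),\quad x_2=(b,b),\\
x_3=(1,r),\quad x_4=(1,a),\quad x_5=(1,b).
\end{gather*}

\begin{prop}\label{example}
The quandle $X=\sqcup_{i=0}^5(G/\langle x_i\rangle,x_i)$ is finitely presented and residually finite, but not subquandle separable.
\end{prop}

\begin{proof}
Choose a finite presentation of $G$ on $x_0,\ldots,x_5$. Let $X'$ be the quandle with generators $s_0,\ldots,s_5$ and relations $s_i\cdot w=s_i$ for all $i$ and all relators $w$, where $x_j^{\pm1}$ acts by $*^{\pm1}s_j$. Each relator acts as an automorphism fixing the generators, so $G$ acts on $X'$. The map $X\to X'$ given by $\langle x_i\rangle g\mapsto s_i\cdot g$ is well defined and surjective. Its composite with the homomorphism $X'\to X$ given by $s_i\mapsto\langle x_i\rangle$ is the identity. Hence, $X\cong X'$.

A cyclic subgroup $\langle(u,v)\rangle$ of $G$ is an intersection of finite index subgroups of $\langle u\rangle\times\langle v\rangle$. Each of these contains some $\langle u^k\rangle\times\langle v^k\rangle$ with finite index, and so is separable in $G$ by Hall's theorem \cite{Hal}. Thus, each $\langle x_i\rangle$ is separable, and the finite quotients $X/N$ separate the points of $X$.

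Let $Y$ be generated by $s_0,s_1,s_2,s_3$. It meets the orbit $s_0\cdot G\cong G$ in $s_0\cdot J$, where $J=\langle x_1,x_2,x_3\rangle$. The group $J$ consists of the pairs whose entries have the same image in $\langle a,b\mid r\rangle$. This Baumslag--Solitar group is not residually finite \cite{BS}, so $J\cap(1\times F_2)$ is not separable in $1\times F_2$. Choose $g\notin J$ in the closure of $J$; then $s_0\cdot g\notin Y$. If $\rho$ is a homomorphism from $X$ to a finite quandle, then $G$ permutes its fibres, and the kernel $N$ of this action has finite index. Since $g\in JN$, we get $\rho(s_0\cdot g)\in\rho(Y)$. Hence, $Y$ is not separable.
\end{proof}

\end{document}
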